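\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\parg}[1]{\medskip\noindent{\bf #1}}

\title{Mean Payoff in Countable MDPs:\\ When a Step Counter and Finite Memory Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider countable Markov decision processes with bounded rewards, and payoffs that depend on the long-run averages along a run. For the expected $\limsup$ mean payoff, we prove that $\eps$-optimal strategies need only a step counter and $O(\log(1/\eps))$ bits of memory, whatever the process, and that this order is tight. The upper bound belongs to a dichotomy that holds in every dimension. A continuous function of the set of limit points of the averages admits $\eps$-optimal strategies with a step counter and finite memory if and only if it is monotone under inclusion. For all bounded monotone Borel payoffs, memory that grows arbitrarily slowly is enough.
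\end{abstract}

\section{Introduction}

\noindent{\bf Background.}
The \emph{strategy complexity} of a payoff is the amount of memory and randomization that a controller needs in order to come within $\eps$ of the value. For long-run average reward, or \emph{mean payoff}, it is low when the Markov decision process (MDP) has finitely many states. With finitely many actions there are optimal memoryless strategies \cite{Puterman}. With arbitrary action sets there are $\eps$-optimal \emph{Markov strategies}, which use only the current state and a step counter \cite{DH,Bierth}.

With countably many states, memoryless strategies are not even $\eps$-optimal \cite{Ross}. Markov strategies still suffice if the expectation is taken before the limit \cite{HP}, since then only the distribution at each single time matters. We are concerned with the pathwise criteria, where the limit is taken along each run.

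For qualitative pathwise objectives the answer is known. Settling a question of Hill \cite{Hill}, Kiefer, Mayr, Shirmohammadi and Totzke \cite{KMST19} proved that Markov strategies fail for B\"uchi objectives, and that a single additional bit repairs them. They extended this to parity objectives \cite{KMST20}. For mean payoff, Mayr and Munday \cite{MM} studied the threshold objective that the $\liminf$ of the averages is nonnegative. There a step counter plus finite memory is insufficient, while a step counter plus a counter for the total reward suffices. A reward counter has order $t$ possible values at time $t$, even for rewards $0$ and $1$. In finitely branching games without chance, a step counter alone suffices for $\limsup$ mean payoff \cite{Bose}.

\begin{example}\label{ex}
A coin with bias $1/3$ is tossed $N$ times, and each head earns reward. The controller may then \emph{bet}: it takes a small risk of ruin and in return receives a long stretch of high reward. The game is repeated forever, on growing time scales and with growing $N$. A bet lifts the average to the desired level only if about half of the tosses were heads, which is exponentially unlikely in $N$.

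The controller must recognize this rare event without raising many false alarms. Neither obvious method works with bounded memory. Deterministic approximate counting needs $\Omega(N)$ memory modes, even with a step counter \cite{Wang}. Sampling a bounded number of tosses errs with constant probability, so nearly all its alarms are false.
\end{example}

\parg{The problem.}
The $\limsup$ mean payoff is the quantitative counterpart of the B\"uchi objective: the average should be high infinitely often. Does the theorem of \cite{KMST19} have a counterpart too? That is, do a step counter and finitely many bits suffice, in spite of Example~\ref{ex}? More generally, for which payoffs built from long-run averages do they suffice?

\parg{Our contributions.}
Let the rewards lie in $[0,1]^d$, and let $\Lambda$ be the set of limit points of the running averages of a run. We consider all payoffs $f(\Lambda)$. Call $f$ \emph{monotone} if enlarging $\Lambda$ never decreases it. For $d=1$, the $\limsup$ mean payoff $\max\Lambda$ is monotone and the $\liminf$ mean payoff $\min\Lambda$ is not. Other monotone payoffs are the $\limsup$ of any continuous function of the $d$ averages, and the minimum of several $\limsup$ mean payoffs.

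Our main result, Theorem~\ref{thm:upper}, is that every continuous monotone payoff has deterministic $\eps$-optimal strategies with a step counter and finite memory. The size of the memory does not depend on the MDP, which may be infinitely branching. For Lipschitz payoffs, $O(\eps^{-2d-1})$ modes suffice. For bounded monotone Borel payoffs, such as threshold objectives, it suffices that the number of modes tends to infinity, however slowly.

We complement this with two lower bounds. First, the $\limsup$ mean payoff needs $\Omega(\eps^{-1/2})$ modes (Theorem~\ref{thm:limsup}), so its strategy complexity is a step counter plus $\Theta(\log(1/\eps))$ bits. We do not determine the exponent, which lies between $1/2$ and $3$. Second, finite memory fails for \emph{every} continuous payoff that is not monotone (Theorem~\ref{thm:nonmono}). See Table~\ref{tab}.

\begin{table}[ht]
\centering\small
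\begin{tabular}{|l|c|c|c|c|}\hline
Memory beyond the step counter & none & 1 bit & finite & any unbounded\\\hline
B\"uchi \cite{KMST19} & N & Y & Y & Y\\\hline
Expected $\limsup$ mean payoff & {\bf N} & {\bf N} & {\bf Y} & {\bf Y}\\\hline
All continuous monotone payoffs & {\bf N} & {\bf N} & {\bf Y} & {\bf Y}\\\hline
Threshold for $\limsup$ mean payoff & {\bf N} & {\bf N} & {\bf N} & {\bf Y}\\\hline
All bounded monotone Borel payoffs & {\bf N} & {\bf N} & {\bf N} & {\bf Y}\\\hline
\end{tabular}
\caption{Do $\eps$-optimal strategies exist in all countable MDPs, for all $\eps>0$? Bold entries are proved here.}\label{tab}
\end{table}

\section{Preliminaries}

We write $|x|$ for the Euclidean norm of a vector and $z^+=\max(z,0)$. Unless stated otherwise, constants in $O(\cdot)$ depend only on the dimension $d$.

\parg{Markov decision processes.}
An MDP has a countable set $S$ of states, each either \emph{controlled} or \emph{random}, and a transition relation in which every state has a successor. Each random state carries a probability distribution on its successors. Each transition carries a reward in $[0,1]^d$. A \emph{run} is an infinite path $s_0s_1\cdots$. We write $r_t$ for the reward of its $t$-th transition and $A_t=(r_1+\dots+r_t)/t$.

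\parg{Strategies.}
A strategy maps each finite path that ends in a controlled state to a distribution on the successors of that state. Together with an initial state or distribution, a strategy $\sigma$ induces a probability measure $\Prob_\sigma$ on runs, with expectation $\E_\sigma$.

An \emph{$m$-mode Markov strategy} has a step counter and a mode in $\{1,\dots,m\}$. Its choice depends on the time, the state and the mode. Its next mode depends on these and on the transition taken. If $m$ is a function, the mode at time $t$ lies in $\{1,\dots,m(t)\}$. Choices and updates may be randomized; if they are not, the strategy is \emph{deterministic}. A run meets each triple of time, state and mode at most once, so all random decisions can be drawn in advance. Hence every $m$-mode Markov strategy is a mixture of deterministic ones, and it suffices to prove lower bounds for the latter.

\parg{Payoffs and values.}
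Let $\C$ be the set of nonempty compact connected subsets of $[0,1]^d$. It is a compact metric space under the Hausdorff distance. For $X\in\C$, the closed $\eta$-neighbourhood $X^\eta$ of $X$ in the cube is again in $\C$. Since $|A_{t+1}-A_t|\to0$, the set $\Lambda$ of limit points of $(A_t)$ belongs to $\C$. It is a Borel function of the run, and is unchanged by adding or removing a finite prefix.

A \emph{payoff} is a Borel function $f:\C\to[0,1]$. It is \emph{monotone} if $X\subseteq X'$ implies $f(X)\le f(X')$. The \emph{value} of an initial state is $\sup_\sigma\E_\sigma f(\Lambda)$, and a strategy is \emph{$\eps$-optimal} if it comes within $\eps$ of the value. Objectives are identified with their indicator functions.

\section{The Lower Bounds}

We first show that no fixed number of bits is enough for the $\limsup$ mean payoff.

\begin{theorem}\label{thm:limsup}
There is an acyclic MDP with binary branching and rewards in $\{0,1\}$ such that
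\begin{enumerate}
\item for every $m$, under every $m$-mode Markov strategy, $\limsup_t A_t\le \frac58-2^{-14}m^{-2}$ almost surely, and
\item the objective $\limsup_t A_t\ge\frac58$ has value $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We make Example~\ref{ex} precise. For a binary word $x$, let $\#x$ be its number of ones. If $N$ independent bits each equal $1$ with probability $1/3$, then the word $x$ has probability $(2/3)^N2^{-\#x}$. Thus, for even $N$,
\[
p_N:=\Prob(\#x=N/2)\ \ge\ (2/3)^N\,2^{N/2}/(N+1).
\]
For $N=2,4,8,\dots$ in turn, the MDP runs $\lceil1/p_N\rceil$ \emph{stages} of size $N$. The first stage starts at time $2$. A stage that starts at time $T$ has three parts.
\begin{itemize}
\item There are $NT$ steps with reward $0$.
\item The bits $x_1,\dots,x_N$ are drawn one at a time. Bit $x_i$ selects a chain of $T$ steps with reward $x_i$. The two chains merge before the next bit is drawn.
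\item The controller passes or bets. Passing gives $2NT$ steps with reward $0$. Betting leads with probability $1/N^2$ to the \emph{sink}, an infinite chain with reward $0$. Otherwise it gives $2NT$ steps with reward $1$.
\end{itemize}
The average does not increase in the first part or after a pass. It is at most $\frac12+\frac1N$ in the second part. After a survived bet it rises to $(\#x+2N)/(4N)+O(1/N)$.

\parg{Good strategies.}
From size $N_0$ on, bet exactly when $\#x=N/2$. The total risk is at most $\sum_{N\ge N_0}2/N^2$. By the second Borel--Cantelli lemma, almost every run that avoids the sink has infinitely many bets. This proves item~2.

\parg{No good $m$-mode strategies.}
Fix a deterministic $m$-mode Markov strategy and a power of two $L$ with $2^{10}m^2\le L\le2^{11}m^2$. For a nonempty set $D\subseteq\{0,1\}^L$, let $Z(D)=\sum_{y\in D}2^{-\#y}$. Let $\mu(D)$ be the mean of $\#y$ when $y\in D$ has probability $2^{-\#y}/Z(D)$. At most $b=2^L/\sqrt L$ words have any given number of ones. So $\Prob(\#y\ge w)\le2^{w_0-w}$ for all real $w$, where $w_0=\log_2(2b/Z(D))$. Integrating gives $\mu(D)\le w_0+2$, that is,
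\begin{equation}\label{eq:Z}
Z(D)\le 8b\,2^{-\mu(D)}.
\end{equation}

Consider a stage of size $N\ge L$, and fix the mode at its start. Cut $x$ into $n=N/L$ words of length $L$. The \emph{trace} of $x$ is the sequence of modes after these words. There are at most $m^n$ traces, and the trace determines whether the strategy bets. The words $x$ with a given trace form a product $D_1\times\dots\times D_n$. Call the trace \emph{rich} if $\sum_i\mu(D_i)\ge N/2-n$. By \eqref{eq:Z}, the rich traces have total probability at most
\[
m^n(2/3)^N(8b)^n2^{-N/2+n}=(2/3)^N2^{N/2}\big(16m/\sqrt L\big)^n\le(N+1)2^{-n}p_N .
\]
Given a trace that is not rich, the $n$ words are independent. By Hoeffding's inequality, the conditional probability of $\#x\ge N/2-n/2$ is then at most $e^{-n/(2L^2)}$. For large $N$ this is below $1/N^2$, the risk of a bet. Hence, in each stage of large size,
\[
\Prob(\text{bet with }\#x\ge N/2-n/2)\le(N+1)2^{-n}p_N+\Prob(\text{the sink is entered in this stage}).
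\]
The right-hand side has a finite sum over all stages. So almost surely there are only finitely many such bets, and $\limsup_tA_t\le\frac58-\frac1{8L}$.
\end{proof}

Without monotonicity, the loss does not tend to $0$ as the memory grows. As in \cite{MM}, the construction sets two small risks against each other. The counting argument is a one-sided relative of those in \cite{Ajtai,Wang}.

\begin{theorem}\label{thm:nonmono}
Let $f$ be a continuous payoff that is not monotone. There are $X,X'\in\C$ with $f(X')<f(X)$ and an acyclic MDP with binary branching such that
\begin{enumerate}
\item for every $m$, under every $m$-mode Markov strategy, $\Lambda=X'$ almost surely, and
\item the objective $\Lambda=X$ has value $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X_1\subseteq X_2$ with $f(X_2)<f(X_1)$. As $X_2$ is connected, it is a limit of sets obtained by attaching a polygonal path to $X_1$. Take such a set with payoff below $f(X_1)$, and attach its edges one at a time. This yields $X\in\C$ and a segment $[a,b]$ with $a\in X$, such that $X'=X\cup[a,b]$ has $f(X')<f(X)$.

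\parg{The construction.}
The MDP consists of epochs $j=3,4,\dots$. Epoch $j$ begins with a \emph{tour} of $X$. Choose a finite $1/j$-dense sequence of points of $X$ that starts and ends at $a$, with consecutive distances at most $1/j$. Give each point in turn as the reward, until the elapsed time has grown by a factor of at least $j$. The average first moves straight towards $a$. It then stays within $O(1/j)$ of $X$ and passes within $O(1/j)$ of every point of $X$. The \emph{sink} is an infinite chain of ever finer tours of $X'$, so runs that enter it have $\Lambda=X'$. Put
\[
N=j^4,\qquad H=j^2,\qquad \eta=16^{-H},\qquad q=\eta^{N-H},\qquad \pi=(\eta/2)^N .
\]
The tour is prolonged so that it ends at a multiple of $N$. It is followed by $1/\pi$ stages. A stage that starts at time $T$ has $N$ blocks of $jT/N$ steps. Each block is a \emph{challenge} with probability $\eta$, independently. Other blocks have reward $a$. In a challenge the controller may \emph{yield}, which gives reward $b$ in all steps of the block but the first. Or it may \emph{resist}, which gives reward $a$ but leads to the sink with probability $q$. Paths outside the sink merge at the end of each block. During the stages, the average stays within $O(1/j)$ of $[a,b]$.

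\parg{Good strategies.}
In each stage, yield to the first $2H$ challenges and resist the rest. Then at most $2T/j$ steps of the stage have reward $b$. As $T$ grows geometrically, the average stays within $O(1/j)$ of $a$ during the stages. The risk per stage is at most $qN2^N\eta^{2H}\le2^{-N}\pi$, so the risk per epoch is at most $2^{-N}$. Always yielding in the first few epochs makes the total risk arbitrarily small. This proves item~2.

\parg{No good $m$-mode strategies.}
Fix a deterministic strategy with $m\le j$ modes, a stage of epoch $j$, and the mode at its start. We claim that, with probability at least $\pi$, the run either enters the sink or yields in all but $N/j$ blocks.

Consider the pairs of a block and a mode with which that block can be entered without earlier resistance in this stage. The \emph{level} of a pair is the least number of earlier challenges with which this happens. Suppose the strategy resists a challenge at some pair of level below $H$. Then the sink is entered with probability at least $\eta^H2^{-N}q=\pi$.

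Otherwise, choose $\lambda\in\{0,\dots,H-1\}$ that is the level of at most $Nm/H\le N/j$ pairs. Consider the path on which a block is a challenge exactly when the current level is below $\lambda$. A challenge raises the level by at most one, and other blocks do not raise it. So the level never exceeds $\lambda$, the strategy never resists, and at most $N/j$ blocks are not challenges. This path has probability at least $\eta^N\ge\pi$, which proves the claim.

Thus in each epoch $j\ge m$, with conditional probability at least $1-1/e$, the run enters the sink or its average comes within $O(1/j)$ of $b$. In the second case the average returns to $a$ along $[a,b]$, up to $O(1/j)$. Item~1 follows.
\end{proof}

\section{The Upper Bound}

We begin with the idea. Suppose that an arbitrary strategy $\sigma$ brings the average over some time window close to a target, with a probability that may be tiny. We want a strategy with few modes that does the same with comparable probability and comparable risk. In return, we allow it a slightly larger tolerance.

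We build it backwards in time, replacing one step of $\sigma$ after another. Only runs whose partial sum lies in a certain box are served, and only on a grid of bounded size in that box. The error due to the grid is bounded in terms of what a slightly larger tolerance would gain. If that gain is small, the error is small, and we can continue and later double the box. If it is large, we take it, and it pays for the runs that we abandon by halving the box. Each doubling is preceded by a halving, so the gains cover all losses. The tolerance spent in either case is proportional to the size of the box, and these sizes have a bounded sum.

\begin{theorem}\label{thm:upper}
Let $f$ be a monotone payoff and $\eps>0$.
\begin{enumerate}
\item If $f$ is continuous, there is a number $m$ such that every countable MDP has, from every initial state, a deterministic $\eps$-optimal $m$-mode Markov strategy. For a fixed Lipschitz payoff $f$, one can take $m=O(\eps^{-2d-1})$.
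\item For every nondecreasing unbounded function $m\ge1$, every countable MDP has, from every initial state, a deterministic $\eps$-optimal $m$-mode Markov strategy.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:window} treats one window. Lemma~\ref{lem:round} combines finitely many windows, and Lemma~\ref{lem:closed} passes to infinite runs. In these lemmas, $0<\eps\le1/7$ and
\[
\varphi(x)=\sqrt{\eps^2+|x|^2}.
\]
The gradient of $\varphi$ has norm at most $1$, and its Hessian has norm at most $1/\eps$.

\parg{One window.}
A \emph{window problem} consists of an MDP whose controlled states have finitely many successors, a horizon $n$, a target $a\in[0,1]^d$, a function $b:S\to[0,\infty)$, and \emph{prices}. Prices are nonnegative numbers on the transitions out of controlled states, and may depend on the time. At each time, each controlled state must have a \emph{free} transition, of price $0$. Let $\Pi$ be the total price paid, and let
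\[
x_t=-a+(r_1+\dots+r_t)/n .
\]
After $n$ steps the controller \emph{accepts} or \emph{rejects}. Its gain at \emph{tolerance} $y$ is
\[
G_y=\one[\text{accept}]\,\big(y-\varphi(x_n)-b(s_n)\big)-\Pi .
\]
In a window problem, the initial mode of a strategy may depend on the initial state. The final mode determines whether it accepts.

\begin{lemma}\label{lem:window}
There are $B\ge1$, depending only on $d$, and $m_\eps=O(\eps^{-2d})$ with the following property. For every window problem, initial distribution, strategy $\sigma$ and $y_0\in[0,1]$, there is a deterministic $m_\eps$-mode Markov strategy $\tau$ with
\[
\E_\tau G_{y_0+\eps}\ \ge\ \frac1B\,\E_\sigma\big(y_0-\varphi(x_n)-b(s_n)\big)^+-\E_\sigma\Pi .
\]
Moreover, the expectation of $G_{y_0+\eps}$ under $\tau$ is nonnegative from every state.
\end{lemma}

\begin{proof}
In this proof $\E$ means $\E_\sigma$. Let $C_0\ge1$ be a constant, depending only on $d$, for which \eqref{eq:mass} and \eqref{eq:smooth} below hold. Put
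\[
B=3C_0^2,\qquad \Gamma=2\cdot4^dB,\qquad \theta=\eps/24,\qquad \Phi_0=\E\big(y_0-\varphi(x_n)-b(s_n)\big)^+ .
\]
The \emph{idle} strategy takes free transitions and rejects. It has gain $0$, so we may assume that $\Phi_0>0$ and $\E\Pi\le\Phi_0/B$.

Let $D=\lceil\log_2(2/\Phi_0)\rceil$. We may also assume that $2^D$ divides $n$ and that $1/n\le\theta^22^{-D}/(B\Gamma)$. Indeed, replace all transitions by chains of a common length, repeating the reward and charging the price once. This changes neither $x_n$ nor $\Pi$, and strategies translate back with the same modes.

\parg{Plans.}
A \emph{plan} at time $t$ and state $s$ is a deterministic strategy for the remaining steps, including the final decision. For a plan $g$, let $g(x,y)$ be its expected gain at tolerance $y$ if $x_t=x$, counting only the remaining prices. This is defined for all $x\in\mathbb R^d$. If the plan accepts with probability $\alpha$, then
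\begin{equation}\label{eq:plan}
g(x,y+y')=g(x,y)+\alpha y',\qquad|\nabla_xg|\le\alpha,\qquad\|\nabla^2_xg\|\le\alpha/\eps .
\end{equation}
We construct sets $P_t(s)$ of at most $m_\eps$ plans, each containing the idle plan. The set $P_n(s)$ consists of accepting and rejecting. Each plan in $P_{t-1}(s)$ is an \emph{extension}: it takes one step, to some $s'$, and then follows a plan of $P_t(s')$. So any of these plans can be executed with $m_\eps$ modes, by storing the index of the current plan. Put
\[
V_t(s,x,y)=\max_{g\in P_t(s)}g(x,y)\ \ge0 .
\]
We will keep only the extensions that are best at certain grid points. This operation is borrowed from point-based value iteration for partially observable MDPs \cite{SS,PGT}.

\parg{Passes.}
The construction runs backwards in \emph{passes}. A pass starts with a time $t$ at which the sets $P_t$ are known, a tolerance $y$, a scale $\ell\in\{1,\frac12,\dots,2^{-D}\}$, and a cube $Q$ of side $\ell$. Its \emph{potential} is
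\[
\Phi=\E\big[\one[x_t\in Q]\,V_t(s_t,x_t,y)\big].
\]
The first pass has $t=n$, $y=y_0$, $\ell=1$ and $Q=[0,1]^d-a$, so its potential is $\Phi_0$.

Let $\delta=\theta\ell$ and $h=\theta^2\ell/(B\Gamma)$. Let $Z$ be the set of points of $h\mathbb Z^d$ within distance $\delta$ of the cube $Q+[-\ell,0]^d$. It has $O(\theta^{-2d})$ elements, and we take $m_\eps$ to exceed this bound. For $u\le t$ put
\[
Q_u=Q+[-(t-u)/n,\,0]^d,\qquad\Phi_u^+=\E\big[\one[x_u\in Q_u]\,V_u(s_u,x_u,y+4\delta)\big].
\]
For $u=t,t-1,\dots$ apply the first rule that fits.
\begin{enumerate}
\item If $u=0$, the construction ends.
\item If $\Phi_u^+\ge\Gamma\Phi$, the pass ends and is called \emph{steep}. The next pass has time $u$, tolerance $y+4\delta$ and scale $\ell/2$. For its cube, cover $Q_u$ by $4^d$ cubes of side $\ell/2$ and take the one with the largest potential.
\item If $u=t-\ell n$, the pass ends and is called \emph{full}. The next pass has time $u$, tolerance $y+4\delta$, scale $2\ell$ and cube $Q_u$.
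\item Otherwise, let $P_{u-1}(s)$ consist of the idle plan and, for each $z\in Z$, an extension $g$ that maximizes $g(z,y+\delta)$.
\end{enumerate}
The maximum in rule~4 exists, because the continuation is chosen separately for each successor from a finite set, and controlled states have finitely many successors.

A steep pass multiplies the potential by at least $2B$. We claim that
\begin{equation}\label{eq:claim}
\text{if $\Phi\ge\Phi_0$, then $\Phi_u^+\ge\Phi/B$ at the time $u$ at which the pass ends.}
\end{equation}

\parg{The error of one step.}
Fix a smooth function $\chi:\mathbb R^d\to[0,1]$ that equals $1$ on the ball of radius $1/2$ and vanishes outside the unit ball. Let $\psi(x)=(h/\delta)^d\chi(x/\delta)$. Sums over $z$ range over $h\mathbb Z^d$. Since $h\sqrt d\le\delta/4$,
\begin{equation}\label{eq:mass}
1/C_0\le\sum_z\psi(z-x)\le C_0\qquad\text{for all }x .
\end{equation}
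Fix a time $u$, a state $s$, a point $x$ and an increment $\xi\in[0,1/n]^d$. Write $V(z)=V_u(s,z,y+\delta)$ and $V^+=V_u(s,x+\xi,y+4\delta)$. We show that
\begin{equation}\label{eq:smooth}
\sum_z\psi(z-x)\,V(z+\xi)\ \ge\ \sum_z\psi(z-x-\xi)\,V(z)-C_0\frac{h}{n\delta^2}V^+ .
\end{equation}
Let $|z-x-\xi|\le2\delta$. Let $g$ be a plan that attains $V(z)$, and let $\alpha$ be its acceptance probability. By \eqref{eq:plan},
\begin{equation}\label{eq:dominate}
V^+\ge g(x+\xi,y+4\delta)\ge V(z)+\delta\alpha .
\end{equation}
So $V(z)\le V^+$. Also, as $\delta\le\eps$, the Hessian of $g$ has norm at most $V^+/\delta^2$. The function $V$ lies above $g(\cdot,y+\delta)$ and touches it at $z$. Taylor's formula at $z$ therefore gives
\begin{align*}
V(z-he_i)&\ge V(z)-h\,\partial_ig-h^2V^+/\delta^2,\\
V(z+\xi)&\ge V(z)+\xi\cdot\nabla g-|\xi|^2V^+/\delta^2,
\end{align*}
where $e_i$ is the $i$-th unit vector. The first line bounds $\partial_ig$ from below. Inserting this in the second line, and using $0\le\xi_i\le1/n\le h$, we get
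\[
V(z+\xi)\ge V(z)+\sum_i\frac{\xi_i}{h}\big(V(z)-V(z-he_i)\big)-\frac{2dh}{n\delta^2}V^+ .
\]
Multiply by $\psi(z-x)$ and sum over $z$. After reindexing, the coefficient of $V(z)$ on the right is
\[
\psi(z-x)-\sum_i\frac{\xi_i}{h}\big(\psi(z-x+he_i)-\psi(z-x)\big).
\]
By Taylor's formula for $\psi$, this differs from $\psi(z-x-\xi)$ by $O\big((h/\delta)^d\,h/(n\delta^2)\big)$. Both expressions vanish unless $|z-x-\xi|\le2\delta$. There are $O((\delta/h)^d)$ such grid points, and $0\le V(z)\le V^+$ at each of them. This proves \eqref{eq:smooth}. The constants in \eqref{eq:mass} and \eqref{eq:smooth} depend only on $d$ and $\chi$, and not on $B$ or $\Gamma$.

\parg{Proof of \eqref{eq:claim}.}
Define the smoothed potential
\[
\Psi_u=\E\Big[\one[x_u\in Q_u]\sum_z\psi(z-x_u)\,V_u(s_u,z,y+\delta)\Big].
\]
By \eqref{eq:plan}, $V_t(s,z,y+\delta)\ge V_t(s,x,y)$ whenever $|z-x|\le\delta$. Together with \eqref{eq:mass} and \eqref{eq:dominate}, this gives
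\[
\Psi_t\ge\Phi/C_0\qquad\text{and}\qquad\Psi_u\le C_0\Phi_u^+ .
\]
Suppose rule~4 is applied at $u$, and let $\Pi_u$ be the price of step $u$. Whatever $\sigma$ does, every $z\in Z$ satisfies
\[
V_{u-1}(s_{u-1},z,y+\delta)\ge\E\big[V_u(s_u,z+r_u/n,y+\delta)-\Pi_u\ \big|\ s_0\cdots s_{u-1}\big].
\]
If $x_{u-1}\in Q_{u-1}$, then every $z$ with $\psi(z-x_{u-1})>0$ lies in $Z$, so we may use this inequality in $\Psi_{u-1}$. Moreover, $V_u\ge0$, and $x_u\in Q_u$ implies $x_{u-1}\in Q_{u-1}$. Applying \eqref{eq:smooth} with $x=x_{u-1}$ and $\xi=r_u/n$, we obtain
\[
\Psi_{u-1}\ge\Psi_u-C_0\,\E\Pi_u-C_0\frac{h}{n\delta^2}\Phi_u^+ .
\]
Rule~4 is applied at most $\ell n$ times in the pass, and each time $\Phi_u^+<\Gamma\Phi$. Also $h\ell/\delta^2=1/(B\Gamma)$ and $\E\Pi\le\Phi/B$. So at the end of the pass,
\[
C_0\Phi_u^+\ge\Psi_u\ge\frac{\Phi}{C_0}-\frac{2C_0\Phi}{B}=\frac{\Phi}{3C_0},
\]
which is \eqref{eq:claim}.

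\parg{Adding up the passes.}
A pass of scale $1$ cannot be full, since rule~1 applies first. So the scale never exceeds $1$, and at every moment there have been at least as many steep passes as full ones.

A full pass of scale $\ell$ uses $\ell n$ steps, so the scales of the full passes sum to at most $1$. The current scale is positive and equals $1+\sum_{\rm full}\ell-\frac12\sum_{\rm steep}\ell$. So the scales of the steep passes sum to at most $4$. Including the last pass, all scales sum to at most $6$. The tolerance therefore never exceeds $y_0+24\theta=y_0+\eps$.

By \eqref{eq:claim} and induction, a pass that starts after $i$ steep and $i'\le i$ full passes has potential at least $(2B)^iB^{-i'}\Phi_0\ge2^i\Phi_0$. Potentials are at most $y_0+\eps\le2$, so $i\le D$. Hence the scale stays at least $2^{-D}$, and the construction reaches time $0$. By \eqref{eq:claim} for the last pass,
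\[
\E\,V_0(s_0,-a,y_0+\eps)\ge\Phi_0/B .
\]
Let $\tau$ execute, from each state $s$, a plan that attains $V_0(s,-a,y_0+\eps)$.
\end{proof}

\parg{Many windows.}
Now fix an arbitrary countable MDP and a Borel set $\U\subseteq\C$. Let $v(s)$ be the value of the objective $\Lambda\in\U$ at $s$. For a measure $\mu$ on states, write $\mu(v)=\sum_s\mu(s)v(s)$.

Since $\Lambda$ ignores prefixes, $v(s)$ is the supremum of $v$ over the successors of a controlled state, and the mean over the successors of a random state. The \emph{loss} of a transition $s\to s'$ out of a controlled state is $v(s)-v(s')\ge0$. Under every strategy, $v(s_t)$ is a supermartingale, and the expected loss in the first $t$ steps is $\E v(s_0)-\E v(s_t)$.

The next lemma uses losses as prices. Its one extra mode records that the strategy has accepted, and plays the role of the bit in \cite{KMST19}.

\begin{lemma}\label{lem:round}
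There is $c\in(0,1]$, depending only on $\eps$ and $d$, with the following property. Let $K\subseteq[0,1]^d$ be a closed set that meets every member of $\U$. Let $\mu$ be an initial distribution, $\gamma>0$ and $T_0\ge1$. Then there are $T\ge T_0$ and a deterministic $(m_\eps+1)$-mode Markov strategy whose expected loss in the first $T$ steps is at most $2\gamma$, and for which
\[
\Prob\big(\operatorname{dist}(A_t,K)\le8\eps\text{ for some }t\in[T_0,T]\big)\ge c\,\mu(v).
\]
\end{lemma}

\begin{proof}
If $\mu(v)=0$, take transitions of small loss. So assume $\mu(v)>0$.

\parg{Choosing the windows.}
Let $\beta=\eps/\sqrt d$ and $t_j=\lceil(1+\beta)^j\rceil$. Choose $J$ with $(1+\beta)^J\ge2/\beta$, and let $X_j$ be the average reward over the window $(t_{j-J},t_j]$. For large $j$ we have $|X_j-A_{t_j}|\le\eps$, and $|A_t-A_{t_j}|\le\eps$ whenever $t_{j-1}<t\le t_j$. The set $K$ contains an $\eps$-net of at most $N$ points, where $N$ depends only on $\eps$ and $d$. If $\Lambda$ meets $K$, then some net point $a$ has $|X_j-a|\le4\eps$ for infinitely many $j$.

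Put $p=\mu(v)/(4JN)$ and $\gamma'=\min\{\mu(v)/2,\ \gamma\eps p/(2B)\}$. Take $\sigma$ with $\Prob_\sigma(\Lambda\in\U)\ge\mu(v)-\gamma'$. Its expected total loss is at most $\gamma'$, since $\Prob_\sigma(\Lambda\in\U)\le\E_\sigma v(s_t)$ for all $t$.

For some net point $a$ and some residue class modulo $J$, with probability at least $2p$, infinitely many $j$ in that class satisfy $|X_j-a|\le4\eps$. Call such a window a \emph{hit}. The windows of one class are consecutive. Choose finitely many consecutive late ones, with endpoints $T_0\le u_0<\dots<u_R=T$, such that one of them is a hit with probability greater than $p$.

Give a transition of loss $\lambda$ the price $(\lambda-\gamma/T)^+/\gamma$. Every controlled state then has a free transition. At each controlled state, keep only one free transition and those in a large finite set of transitions. Whenever $\sigma$ would use a removed transition, let it use free transitions from then on. If the finite set is large enough, a hit still has probability at least $p$. The expected total price is at most $\gamma'/\gamma\le\eps p/(2B)$.

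\parg{Combining the windows.}
Our strategy accepts at most once, at the end of a window. If that window has average $X$, it receives $7\eps-\varphi(X-a)$. It then enters the extra mode, in which it takes free transitions. Its \emph{score} is the amount received minus all prices.

We define it backwards. Let $w_k(s)$ be its expected score from state $s$ at time $u_k$, if it has not accepted so far. We start with $w_R=0$ and maintain $w_k\ge0$.

Given $w_k$, consider the $k$-th window $(u_{k-1},u_k]$, and let $\Pi^k$ be the price paid in it. Let $\bar w_t(s)\ge0$ be the largest expectation of $w_k(s_{u_k})$ minus the remaining prices in the window, from state $s$ at time $t$. Give a transition $s\to s'$ out of a controlled state, taken at time $t$, the new price
\[
\bar w_t(s)-\bar w_{t+1}(s')+\operatorname{price}(s\to s').
\]
New prices are nonnegative, and each controlled state has a transition of new price $0$. Let $\bar\Pi$ be their total. By telescoping, every strategy that starts the window in $s$ satisfies
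\begin{equation}\label{eq:shape}
\E\big[w_k(s_{u_k})-\Pi^k\big]=\bar w_{u_{k-1}}(s)-\E\bar\Pi .
\end{equation}
Consider the window problem with the new prices, target $a$ and $b=w_k$. Accepting replaces the continuation $w_k$ by $7\eps-\varphi(X-a)$. So by \eqref{eq:shape}, the expected score from $s$ is $\bar w_{u_{k-1}}(s)+\E G_{7\eps}$.

Let $E_k$ be the event that none of the first $k$ windows is a hit, and let $F_k=E_{k-1}\setminus E_k$. In window $k$, use the strategy given by Lemma~\ref{lem:window} for $y_0=6\eps$ and for $\sigma$ conditioned on $E_{k-1}$. (If this event is null, use the idle strategy.) Then $w_{k-1}\ge0$. On a hit, $6\eps-\varphi(X-a)\ge\eps$. The lemma and \eqref{eq:shape} now give
\begin{align*}
\E_\sigma\big[\one_{E_{k-1}}w_{k-1}(s_{u_{k-1}})\big]
&\ge\E_\sigma\big[\one_{E_{k-1}}(w_k(s_{u_k})-\Pi^k)\big]+\frac1B\,\E_\sigma\big[\one_{F_k}(\eps-w_k(s_{u_k}))\big]\\
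&\ge\E_\sigma\big[\one_{E_k}w_k(s_{u_k})\big]+\frac\eps B\,\Prob_\sigma(F_k)-\E_\sigma\Pi^k .
\end{align*}
Before time $u_0$, use a deterministic Markov strategy that maximizes the expectation of $w_0(s_{u_0})$ minus prices. Summing over $k$, the expected score is at least $\eps p/B-\eps p/(2B)=c\,\mu(v)$, where $c=\eps/(8BJN)$.

The amount received is at most $1$. So it is positive with probability at least $c\,\mu(v)$. In that case $|X-a|<7\eps$, and hence $|A_t-a|\le8\eps$ at the end of the window. Also the expected price is at most $1$, so the expected loss is at most $2\gamma$.
\end{proof}

\parg{Infinite runs.}
Call $\U$ \emph{upward closed} if $X\in\U$ and $X\subseteq X'\in\C$ imply $X'\in\U$.

\begin{lemma}\label{lem:closed}
Let $\U$ be topologically closed and upward closed. Let $\mu$ be an initial distribution and $\gamma>0$.
\begin{enumerate}
\item Some deterministic $(m_\eps+1)$-mode Markov strategy has $\Prob(\Lambda^{9\eps}\in\U)\ge\mu(v)-\gamma$.
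\item For every nondecreasing unbounded function $m\ge1$, some deterministic $m$-mode Markov strategy has $\Prob(\Lambda\in\U)\ge\mu(v)-\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\U$ is neither empty nor all of $\C$. If $X\notin\U$, then $X^\eta\notin\U$ for some $\eta>0$. So $X$ has a neighbourhood $O$, open in the cube, that contains no member of $\U$. The open sets $\{X'\in\C:X'\subseteq O\}$ obtained in this way cover $\C\setminus\U$, and countably many of them suffice. Taking complements in the cube, we get closed sets $K_1,K_2,\dots$ with
\[
\U=\{X\in\C: X\cap K_i\ne\emptyset\text{ for all }i\}.
\]

We build the strategy in phases $l=1,2,\dots$. Each phase treats one set $K=K_i$, and every $i$ is treated infinitely often. A run \emph{succeeds} in the phase if $\operatorname{dist}(A_t,K)\le9\eps$ at some time $t$ in it. A phase consists of one or more rounds, each obtained from Lemma~\ref{lem:round} as follows.

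Suppose the strategy is defined up to time $t$. Let $\mu'$ be the distribution of $s_t$. Let $\nu\le\mu'$ be the part that comes from runs that have not yet succeeded in the current phase. Put $\kappa=c\,2^{-l-1}$, and apply Lemma~\ref{lem:round} to the normalization of $\nu+\kappa\mu'$. Choose $T_0$ so large that, from $T_0$ steps into the round, the first $t$ rewards change the average by at most $\eps$. All runs reset their mode and follow the resulting strategy for the length of the round.

The expected loss from $\mu'$ is at most $2/\kappa$ times the bound in that lemma, so we can make it as small as we like. The mass of runs that succeed for the first time in the phase is at least $c\,\nu(v)-\kappa$. This is at least $\kappa$ as long as $\nu(v)\ge2^{-l}$. So after finitely many rounds $\nu(v)<2^{-l}$, and we end the phase.

Choose the losses of all rounds so that they sum to at most $\gamma$. The bounded supermartingale $v(s_t)$ converges to a limit $v_\infty\in[0,1]$ with $\E v_\infty\ge\mu(v)-\gamma$. Moreover,
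\[
\E\big[v_\infty\,\one[\text{no success in phase }l]\big]\le2^{-l}.
\]
Summing over $l$, we see that almost every run with $v_\infty>0$ succeeds in all but finitely many phases. For such a run, $\Lambda^{9\eps}$ meets every $K_i$. Since $\Prob(v_\infty>0)\ge\E v_\infty$, item~1 follows.

For item~2, use accuracy $\eps_l\to0$ in phase $l$. Before the phase, wait until $m(t)\ge m_{\eps_l}+1$. While waiting, use one mode and transitions whose losses are small enough to keep the total below $\gamma$. A run that succeeds in all but finitely many phases now has $\Lambda\cap K_i\neq\emptyset$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to find a $7\eps$-optimal strategy, where $1/\eps$ is an integer. Let $\sigma$ be $\eps$-optimal, and let $\Theta=\{0,\eps,2\eps,\dots,1\}$.

Put $\U_0=\C$. For each positive $\vartheta\in\Theta$, inner regularity gives a compact subset of $\{f\ge\vartheta\}$ that misses at most $\eps^2$ of its probability, under the law of $\Lambda$ for $\sigma$. Let $\U_\vartheta$ be the upward closure of this compact set. It is topologically closed, and it lies in $\{f\ge\vartheta\}$ because $f$ is monotone. Let $v_\vartheta$ be the value function of the objective $\Lambda\in\U_\vartheta$, and put
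\[
F(s)=\max_{\vartheta\in\Theta}\ \vartheta\,v_\vartheta(s).
\]

Let $Y$ be the largest $\vartheta$ with $\Lambda\in\U_\vartheta$. Then $\E_\sigma Y\ge\E_\sigma f(\Lambda)-2\eps$. By L\'evy's zero-one law, for every large $T$ there is a $\Theta$-valued function $\hat Y$ of the first $T$ steps with $\Prob_\sigma(\hat Y\ne Y)\le\eps$. Therefore
\[
\E_\sigma F(s_T)\ge\E_\sigma\big[\hat Y\,\one[\Lambda\in\U_{\hat Y}]\big]\ge\E_\sigma f(\Lambda)-3\eps .
\]
By backward induction, some deterministic Markov strategy achieves $\E F(s_T)\ge\E_\sigma f(\Lambda)-4\eps$. Follow it until time $T$, and then store a level $\vartheta$ that attains $F(s_T)$. Continue with a strategy from Lemma~\ref{lem:closed} for $\U_\vartheta$, with $\gamma=\eps$ and with the conditional distribution of $s_T$ given $\vartheta$.

For item~1, uniform continuity gives $\eta\in(0,1/7]$ such that $f(X^{9\eta})\le f(X)+\eps$ for all $X\in\C$. Use Lemma~\ref{lem:closed}(1) with accuracy $\eta$. Then
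\[
\E f(\Lambda)\ge\E f(\Lambda^{9\eta})-\eps\ge\E F(s_T)-2\eps\ge\E_\sigma f(\Lambda)-6\eps .
\]
The strategy has $|\Theta|(m_\eta+1)$ modes. If $f$ is Lipschitz, we can take $\eta$ proportional to $\eps$, which gives $O(\eps^{-2d-1})$ modes.

For item~2, take $T$ so large that $m(T)\ge|\Theta|$. Use Lemma~\ref{lem:closed}(2) with the function $t\mapsto\lfloor m(T+t)/|\Theta|\rfloor$. Then $\E f(\Lambda)\ge\E F(s_T)-\eps\ge\E_\sigma f(\Lambda)-5\eps$.
\end{proof}

Together with Theorems~\ref{thm:limsup} and~\ref{thm:nonmono}, this gives the following.

\begin{corollary}
Over the class of all countable MDPs:
\begin{enumerate}
\item A continuous payoff has $\eps$-optimal strategies with a step counter and finite memory, for all $\eps>0$, if and only if it is monotone.
\item For the expected $\limsup$ mean payoff, $3\log_2(1/\eps)+O(1)$ bits beyond the step counter are sufficient, and $\frac12\log_2(1/\eps)-O(1)$ bits are necessary.
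\item For a nondecreasing function $m\ge1$, the threshold objectives $\limsup_tA_t\ge\vartheta$ have $\eps$-optimal $m$-mode Markov strategies, for all $\vartheta$ and all $\eps>0$, if and only if $m$ is unbounded.
\end{enumerate}
\end{corollary}

\end{document}
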